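\documentclass[12pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\allowdisplaybreaks

\begin{document}

\title[A short proof of weighted estimates on the $k$-ary tree]{A short proof of the weighted $L^{p}$ estimates on the infinite rooted $k$-ary tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ombrosi and Rivera-R\'{\i}os showed that a weighted bound on the number of pairs of vertices at a given distance implies weak type, strong type and dual estimates for the centered maximal function on the infinite rooted $k$-ary tree. We prove their theorem, for the full range of parameters, in about a page. The idea is to sort the values of the function on each sphere. The hypothesis compares, in one line, the distribution function of the $n$-th largest value with that of the function itself, and the estimates follow by summing elementary series. Their level by level criterion and the two weight estimates are recovered too.
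\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Muckenhoupt \cite{M}, for $1<p<\infty$ a single condition on the weight, the $A_p$ condition, characterizes both the weak and the strong type $(p,p)$ of the Hardy--Littlewood maximal function on $\mathbb{R}^n$. The usual proofs depend on covering lemmas, which are not available when balls grow exponentially. This note deals with the basic discrete example of such growth.

Fix an integer $k\geq2$ and let $T$ be the set of vertices of the rooted tree in which every vertex has $k$ children. We equip $T$ with the graph distance $d$ and the counting measure $|\cdot|$. The closed ball and the sphere of center $y$ and radius $r\in\{0,1,2,\dots\}$ are denoted by $B(y,r)$ and $S(y,r)$. A vertex has $k^r$ descendants at distance $r$ and at most $k+1$ neighbors, so
\begin{equation}\label{eq:growth}
k^{r}\leq|S(y,r)|\leq2k^{r}.
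\end{equation}
We set
\[
Mf(y)=\sup_{r\geq0}\frac{1}{|B(y,r)|}\sum_{x\in B(y,r)}|f(x)|,
\qquad
A_rf(y)=\frac{1}{k^{r}}\sum_{x\in S(y,r)}|f(x)|.
\]
A ball is a disjoint union of spheres, and hence \eqref{eq:growth} gives $Mf\leq\sup_rA_rf$. A weight is a function $w:T\to(0,\infty)$. We write $w(E)=\sum_{x\in E}w(x)$ and $\sigma_p=w^{-\frac{1}{p-1}}$. For $0<q<\infty$ we put $\|f\|_{L^q(w)}^q=\sum_{x}|f(x)|^qw(x)$ and $\|f\|_{L^{q,\infty}(w)}^q=\sup_{\lambda>0}\lambda^qw(\{|f|>\lambda\})$.

The unweighted weak type $(1,1)$ of $M$ on regular trees is due to Rochberg and Taibleson \cite{RT}, Cowling, Meda and Setti \cite{CMS}, and Naor and Tao \cite{NT}. The proof in \cite{NT} starts from a count of the pairs of vertices at distance $r$. Ombrosi, Rivera-R\'{\i}os and Safe \cite{ORRS} introduced weights into that count, through the quantity
\[
I_r^w(E,F)=\sum_{y\in F}|E\cap S(y,r)|\,w(y),
\]
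which is written there as $\mathbf{1}\otimes w(\{(x,y)\in E\times F:d(x,y)=r\})$. Ombrosi and Rivera-R\'{\i}os then obtained the following result \cite[Theorem 1.1]{OR}. Our purpose is to give a much shorter proof of it.

\begin{thm}\label{thm:main}
Let $p>1$, $0<\beta<1$ and $\beta\leq\alpha<p$. Let $w$ be a weight such that, for some constant $K$, all finite sets $E,F\subset T$ and all $r\geq0$,
\begin{equation}\label{eq:cond}
I_r^w(E,F)\leq Kk^{r\beta}w(E)^{\frac{\alpha}{p}}w(F)^{1-\frac{\alpha}{p}}.
\end{equation}
Then
\begin{equation}\label{eq:weak}
\|Mf\|_{L^{\frac{\beta}{\alpha}p,\infty}(w)}\lesssim\|f\|_{L^{\frac{\beta}{\alpha}p}(w)}.
\end{equation}
If in addition $\beta<\alpha$, then
\begin{equation}\label{eq:strong}
\|Mf\|_{L^{p}(w)}\leq\sum_{r=0}^{\infty}\|A_rf\|_{L^p(w)}\lesssim\|f\|_{L^{p}(w)}
\end{equation}
and
\begin{equation}\label{eq:dual}
\|Mf\|_{L^{p'}(\sigma_p)}\lesssim\|f\|_{L^{p'}(\sigma_p)}.
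\end{equation}
The implicit constants depend only on $p$, $\alpha$, $\beta$ and $K$, and not on $k$.
\end{thm}

Nothing is lost by taking $w$ positive: applying \eqref{eq:cond} to single points shows that a nonnegative $w$ which vanishes somewhere vanishes everywhere.

Let us compare the two arguments. The proof in \cite{OR} follows the scheme of \cite{NT}. For each radius $r$, the function is cut into a small part, dyadic pieces up to height $k^r$, and a large part. The large part needs its own application of \eqref{eq:cond}. The dyadic pieces are treated by a pigeonhole argument with thresholds depending on both the height and the radius. The outcome, \cite[Lemma 4.1]{OR}, bounds a level set of the spherical average by a sum over many level sets of $f$, and this sum has to be reorganized once for \eqref{eq:weak} and again for \eqref{eq:strong}. The same scheme is used for other graphs in \cite{ST} and, very recently, for fractional maximal functions in \cite{IR}.

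Here the function is not decomposed. We consider instead its $n$-th largest value $f_{r,n}(y)$ on $S(y,r)$. Condition \eqref{eq:cond} gives immediately
\[
w(\{f_{r,n}>\lambda\})\leq\Big(\frac{Kk^{r\beta}}{n}\Big)^{\frac{p}{\alpha}}w(\{f>\lambda\}).
\]
There is a single term on the right, at the same height $\lambda$ as on the left. Integrating in $\lambda$ yields \eqref{eq:strong}, and a union bound yields \eqref{eq:weak}. No truncation, interpolation or case distinction is needed, and the tree enters only through \eqref{eq:growth}.

A different approach to the strong type was found by Yang, Yuan and Zhang \cite{YYZ}, who work with averages over the descendants and the ancestors of a vertex. They characterize the boundedness of $M$ on $L^p(w)$ by a two-layer Muckenhoupt condition, and show that for $p>1$ it is also equivalent to \eqref{eq:cond} with $\alpha=1$ and some $\beta<1$. Their weak type characterizations concern radial weights or exponents below $1$. Rana \cite{R} has developed this approach on hyperbolic spaces, where the analogue of Theorem \ref{thm:main} is due to Antezana and Ombrosi \cite{AO}. These characterizations go beyond Theorem \ref{thm:main}, and we neither use nor reprove them.

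The individual tools in our proof have precedents. The functions $f_{r,n}$ are discrete local rearrangements, of the kind used by Str\"omberg \cite{S} and, to control the Euclidean maximal function, by Lerner and P\'erez \cite{LP}. Testing the count of pairs on a level set comes from \cite{NT}. Adding weak type estimates by means of summable thresholds is a standard device, see \cite{SW,NT}. The passage from \eqref{eq:strong} to \eqref{eq:dual} is that of \cite{OR}. Our contribution is the observation that sorting on spheres makes the distributional lemma of \cite{NT,OR} unnecessary.

We also recover the criterion in \cite[Corollary 1.2]{OR}. Let $|x|$ be the distance from $x$ to the root, and for $0\leq m\leq r$ let
\[
S_m(x,r)=\{y\in S(x,r):|y|=|x|+r-2m\}.
\]
These sets partition $S(x,r)$. A point of $S_m(x,r)$ is reached from $x$ by $m$ steps towards the root followed by $r-m$ steps away from it, so $|S_m(x,r)|\leq k^{r-m}$.

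\begin{cor}\label{cor:levels}
Let $1<p<\infty$ and $\delta<1$. Suppose that
\[
w(S_m(x,r))\lesssim k^{(r-m)(p-\delta)}k^{r\delta}w(x)
\]
for all $x\in T$ and $0\leq m\leq r$. Then $M$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$, and for every $t\in(p,\infty)$ it is bounded on $L^t(w)$ and on $L^{t'}(\sigma_t)$.
\end{cor}

Section \ref{sec:examples} recalls a family of weights which shows the range of exponents that a proof of Theorem \ref{thm:main} must cover. Theorem \ref{thm:main} and Corollary \ref{cor:levels} are proved in Section \ref{sec:proofs}, and the proof of the theorem is entirely contained in Subsection \ref{sub:main}. Section \ref{sec:two} treats pairs of weights. References to numbered statements of \cite{OR} follow its 2021 arXiv version.

\section{Examples}\label{sec:examples}

The following weights were studied in \cite{OR} for $q>1$ and in \cite{YYZ} in general. Let $q>\frac12$ and $w(x)=k^{(q-1)|x|}$. Then
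\[
w(S_m(x,r))\leq k^{r-m}k^{(q-1)(r-2m)}w(x)=k^{rq-m(2q-1)}w(x).
\]
By Lemma \ref{lem:levels} below, \eqref{eq:cond} holds with $\beta=\frac12$ and $\alpha=\frac{p}{2q}$ for any $p>\max\{1,q\}$. Thus \eqref{eq:weak} is the weak type $(q,q)$ estimate. The strong type $(q,q)$ fails. Indeed, if $f$ is the characteristic function of the root, then $Mf(y)\geq\frac14k^{-|y|}$, so each generation of the tree contributes at least $4^{-q}$ to $\|Mf\|_{L^q(w)}^q$.

Hence \eqref{eq:weak} is a genuine endpoint estimate, and its exponent can be any number greater than $\frac12$. Since $L^{q,\infty}(w)$ need not be normable for $q\leq1$, we shall add level sets rather than weak norms.

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:levels}}\label{sec:proofs}

We use the following bounds for geometric series over the integers $r\geq0$. For $\theta,\rho>0$,
\begin{equation}\label{eq:geom}
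\sum_{r:\,k^r\leq\rho}k^{r\theta}\leq\frac{\rho^{\theta}}{1-2^{-\theta}},
\qquad
\sum_{r:\,k^r\geq\rho}k^{-r\theta}\leq\frac{\rho^{-\theta}}{1-2^{-\theta}}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}\label{sub:main}

Put $s=p/\alpha$ and $q=\beta s$, so that $q$ is the exponent in \eqref{eq:weak}. By monotone convergence we may assume that $f$ is nonnegative and finitely supported. List the values of $f$ on $S(y,r)$, with repetitions, in the order
\[
f_{r,1}(y)\geq f_{r,2}(y)\geq\cdots,
\]
and set $f_{r,n}(y)=0$ for $n>|S(y,r)|$. By \eqref{eq:growth},
\begin{equation}\label{eq:sorted}
A_rf=k^{-r}\sum_{1\leq n\leq2k^r}f_{r,n}.
\end{equation}

\begin{lem}\label{lem:rank}
If \eqref{eq:cond} holds, then for all $r\geq0$, $n\geq1$ and $\lambda>0$,
\[
w(\{f_{r,n}>\lambda\})\leq K^sk^{rq}n^{-s}\,w(\{f>\lambda\}).
\]
\end{lem}

\begin{proof}
Let $E=\{f>\lambda\}$ and $F=\{f_{r,n}>\lambda\}$. Then $y\in F$ exactly when $|E\cap S(y,r)|\geq n$. In particular both sets are finite, and
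\[
n\,w(F)\leq I_r^w(E,F)\leq Kk^{r\beta}w(E)^{\frac1s}w(F)^{1-\frac1s}.
\]
Solving for $w(F)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The weak type estimate.} Let $D=\{1,2,4,8,\dots\}$. Grouping the terms of \eqref{eq:sorted} in the blocks $[n,2n)$, $n\in D$, we get
\[
Mf\leq\sup_{r\geq0}k^{-r}\sum_{n\in D}nf_{r,n}.
\]
Fix $a$ with $1<a<1/\beta$ and let $c=\sum_{n\in D}n^{1-a}<\infty$. If $f_{r,n}(y)\leq\lambda k^rn^{-a}$ for all $r\geq0$ and $n\in D$, then $Mf(y)\leq c\lambda$. Therefore, by Lemma \ref{lem:rank} and \eqref{eq:geom},
\begin{align*}
w(\{Mf>c\lambda\})
&\leq\sum_{n\in D}\sum_{r=0}^{\infty}w(\{f_{r,n}>\lambda k^rn^{-a}\})\\
&\leq K^s\sum_{n\in D}n^{-s}\sum_{x\in T}w(x)\sum_{r:\,k^r<n^af(x)/\lambda}k^{rq}\\
&\lesssim\lambda^{-q}\|f\|_{L^q(w)}^q\sum_{n\in D}n^{aq-s}.
\end{align*}
The last series converges because $aq=a\beta s<s$. This proves \eqref{eq:weak}.

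\emph{The strong type estimate.} Let $\beta<\alpha$. Multiplying the inequality of Lemma \ref{lem:rank} by $p\lambda^{p-1}$ and integrating over $\lambda>0$ gives
\[
\|f_{r,n}\|_{L^p(w)}\leq K^{\frac1\alpha}k^{r\frac{\beta}{\alpha}}n^{-\frac1\alpha}\|f\|_{L^p(w)}.
\]
Hence, by \eqref{eq:sorted}, Minkowski's inequality and \eqref{eq:geom},
\begin{align*}
\sum_{r=0}^{\infty}\|A_rf\|_{L^p(w)}
&\leq K^{\frac1\alpha}\|f\|_{L^p(w)}\sum_{n=1}^{\infty}n^{-\frac1\alpha}\sum_{r:\,k^r\geq n/2}k^{-r(1-\frac{\beta}{\alpha})}\\
&\lesssim\|f\|_{L^p(w)}\sum_{n=1}^{\infty}n^{-1-\frac{1-\beta}{\alpha}}.
\end{align*}
The last series converges because $\beta<1$. Since $Mf\leq\sum_rA_rf$, this proves \eqref{eq:strong}.

\emph{The dual estimate.} The kernel of each $A_r$ is symmetric. For $g\geq0$, H\"older's inequality and \eqref{eq:strong} therefore give
\[
\sum_{T}g\,Mf\leq\sum_{r=0}^{\infty}\sum_{T}f\,A_rg
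\leq\|f\|_{L^{p'}(\sigma_p)}\sum_{r=0}^{\infty}\|A_rg\|_{L^p(w)}
\lesssim\|f\|_{L^{p'}(\sigma_p)}\|g\|_{L^p(w)}.
\]
Taking the supremum over $\|g\|_{L^p(w)}\leq1$ proves \eqref{eq:dual}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:levels}}

The next lemma is the double count of \cite[Lemma 5.1]{NT} and \cite[Lemma 4.2]{OR}, arranged so that the generations need not be handled one at a time. We state it for two weights for later use.

\begin{lem}\label{lem:levels}
Let $q,\tau>0$ and $s=1+\tau$. Let $u,v$ be weights such that
\[
u(S_m(x,r))\lesssim k^{rq-m\tau}v(x)
\]
for all $x\in T$ and $0\leq m\leq r$. Then, for all finite $E,F\subset T$ and all $r\geq0$,
\[
I_r^u(E,F)\lesssim k^{r\frac qs}v(E)^{\frac1s}u(F)^{1-\frac1s}.
\]
\end{lem}

\begin{proof}
We may assume that $E$ and $F$ are nonempty. Fix $m$ and consider the pairs $(x,y)\in E\times F$ with $y\in S_m(x,r)$. By hypothesis they contribute at most a constant times $k^{rq-m\tau}v(E)$ to $I_r^u(E,F)$. They also contribute at most $k^mu(F)$, because for each $y$ the point $x$ must lie in $S_{r-m}(y,r)$. Given $\rho>0$, use the first bound when $k^m>\rho$ and the second when $k^m\leq\rho$. By \eqref{eq:geom},
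\[
I_r^u(E,F)\lesssim k^{rq}\rho^{-\tau}v(E)+\rho\,u(F).
\]
Now choose $\rho^s=k^{rq}v(E)/u(F)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:levels}]
Lemma \ref{lem:levels} applies with $u=v=w$, $q=p$ and $\tau=p-\delta$. Here $s=p-\delta+1>p$. For any $t\geq p$, it follows that \eqref{eq:cond} holds with $t$ in place of $p$, with $\beta=p/s<1$ and with $\alpha=t/s\in[\beta,t)$. Theorem \ref{thm:main} gives the weak type estimate when $t=p$ and the other two estimates when $t>p$.
\end{proof}

\section{Two weight estimates}\label{sec:two}

The argument never compares the weight on $E$ with the weight on $F$, so it also gives the two weight theorem of \cite[Section 5]{OR}.

\begin{thm}\label{thm:two}
Let $p$, $\alpha$, $\beta$ be as in Theorem \ref{thm:main}. Let $u,v$ be weights such that
\[
I_r^u(E,F)\leq Kk^{r\beta}v(E)^{\frac{\alpha}{p}}u(F)^{1-\frac{\alpha}{p}}
\]
for all finite $E,F\subset T$ and all $r\geq0$. Then $M$ is bounded from $L^{\frac{\beta}{\alpha}p}(v)$ to $L^{\frac{\beta}{\alpha}p,\infty}(u)$. If $\beta<\alpha$, it is also bounded from $L^p(v)$ to $L^p(u)$ and from $L^{p'}(u^{1-p'})$ to $L^{p'}(v^{1-p'})$.
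\end{thm}

\begin{proof}
The proof of Lemma \ref{lem:rank} now gives
\[
u(\{f_{r,n}>\lambda\})\leq K^sk^{rq}n^{-s}\,v(\{f>\lambda\}).
\]
The weak and strong type arguments use nothing else about the weights. They yield the first two assertions, together with $\sum_r\|A_rg\|_{L^p(u)}\lesssim\|g\|_{L^p(v)}$ when $\beta<\alpha$. As before, it follows that
\[
\sum_Tg\,Mf\lesssim\|f\|_{L^{p'}(u^{1-p'})}\|g\|_{L^p(v)}
\]
for $g\geq0$, which is the third assertion.
\end{proof}

In the arXiv version of \cite{OR} the two dual weights appear in the opposite order, which seems to be a misprint. For $u(x)=k^{-|x|}$ and $v=1$, Lemma \ref{lem:levels} with $q=\tau=1$ gives the hypothesis with $\beta=\frac12$ and $\alpha=\frac p2$. But $u^{1-p'}$ is unbounded and $Mf\geq|f|$, so $M$ is not bounded from $L^{p'}(v^{1-p'})$ to $L^{p'}(u^{1-p'})$.

Finally, we obtain a short proof of the Fefferman--Stein inequality of \cite{ORRS}. Let $\eta>1$, let $u$ be a weight, and suppose that $v=M(u^{\eta})^{1/\eta}$ is finite. Since $|B(x,r)|\leq4k^r$, H\"older's inequality gives
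\[
u(S_m(x,r))\leq k^{\frac{r-m}{\eta'}}(4k^r)^{\frac1\eta}v(x)\leq4k^{r-\frac{m}{\eta'}}v(x).
\]
Apply Lemma \ref{lem:levels} with $q=1$ and $\tau=1/\eta'$, and then Theorem \ref{thm:two} with $p=2$, $\beta=1/s$ and $\alpha=2/s$. The result is
\[
u(\{Mf>\lambda\})\lesssim\frac1\lambda\sum_{x\in T}|f(x)|\,M(u^{\eta})(x)^{\frac1\eta},
\]
with a constant depending only on $\eta$. The case $u=1$ is the weak type $(1,1)$ theorem of Naor and Tao.

\end{document}
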